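\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Rotating Waves of Arbitrary Angular Velocity]{Smooth Rotating Wave Solutions of Arbitrary Angular Velocity}
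\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rotating waves with prescribed angular velocity $\alpha>1$ for the problem
\[
\left\{
\begin{aligned}
\del_t^2 v-\Delta v+mv&=|v|^{p-2}v &&\text{in $\R\times\B$}\\
v&=0 &&\text{on $\R\times\del\B$}
\end{aligned}
\right.
\]
on the unit disk $\B$. Their profiles solve a semilinear equation of mixed type, whose variational theory requires the number
\[
\sigma=\frac{\pi}{\sqrt{\alpha^2-1}-\arccos\frac1\alpha}
\]
to be rational. We impose no condition on $\alpha$. For every $\alpha>1$, every even $p\ge4$ and all $m$ of large modulus outside a set of Hausdorff dimension zero, we find a nonradial rotating wave which is smooth up to the boundary. If $\sigma$ is irrational, Liouville numbers included, there are infinitely many such waves, and for $p=4$ the mass need not be large. If $\sigma$ is rational, the exceptional set is empty.
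\end{abstract}

\maketitle

\section{Introduction}

We are concerned with real-valued time-periodic solutions of
\begin{equation}\label{NLKG}
\left\{
\begin{aligned}
\del_t^2 v-\Delta v+mv&=|v|^{p-2}v &&\text{in $\R\times\B$}\\
v&=0 &&\text{on $\R\times\del\B$,}
\end{aligned}
\right.
\end{equation}
where $\B\subset\R^2$ is the unit disk, $m\in\R$ and $p>2$. The existence of such solutions is closely tied to arithmetic. For the vibrating string, the variational theory of Rabinowitz~\cite{Rabinowitz} and Br\'ezis, Coron and Nirenberg~\cite{BCN} applies when the period is commensurable with the length. The same restriction appears for radial solutions in balls, see Ben-Naoum and Mawhin~\cite{BM}. Other periods lead to small divisors. These are usually handled by the Newton schemes of Craig and Wayne~\cite{CW}, Bourgain~\cite{Bourgain} and Berti and Bolle~\cite{BB1,BB2}, which confine the frequency to a Cantor set.

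K\"ubler and Weth~\cite{KW} initiated the study of \emph{rotating waves} for \eqref{NLKG}. In polar coordinates $(r,\theta)$ these have the form $v=u(r,\theta-\alpha t)$ with an angular velocity $\alpha>0$, and the profile $u$ has to solve
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
L_\alpha u+mu&=|u|^{p-2}u &&\text{in $\B$}\\
u&=0 &&\text{on $\del\B$,}
\end{aligned}
\right.
\qquad L_\alpha\coloneqq-\Delta+\alpha^2\del_\theta^2 .
\end{equation}
Only nonradial profiles produce solutions which depend on time. The range $\alpha\le1$, in which $L_\alpha$ is elliptic in $\B$, is treated in \cite{KW}.

For $\alpha>1$, the operator changes from elliptic to hyperbolic type across the \emph{sonic circle} $r=1/\alpha$. Its Dirichlet eigenvalues are
\[
\lambda_{\ell,k}\coloneqq j_{\ell,k}^2-\alpha^2\ell^2,\qquad \ell\in\N_0,\ k\in\N,
\]
where $j_{\ell,k}$ is the $k$-th positive zero of the Bessel function $J_\ell$. K\"ubler~\cite{K1,K2} showed that their distribution is governed by
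\begin{equation}\label{sigma}
\sigma\coloneqq\frac{\pi}{\sqrt{\alpha^2-1}-\arccos\frac1\alpha}.
\end{equation}
In \cite{K2} he classified the spectrum for rational $\sigma$. If the numerator of $\sigma$ is not divisible by $4$, the eigenvalues do not accumulate. For $2<p<4$ he then obtained weak ground state solutions of \eqref{reduced}, which are nonradial when $m$ is large. This covers countably many velocities. The remaining rational values and all irrational values of $\sigma$ are left open in \cite{K2}.

The purpose of this paper is to construct rotating waves at \emph{every} velocity $\alpha>1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and let $p\ge4$ be an even integer. Then there exist $m_0\ge0$ and a set $\cN\subset\R$ of Hausdorff dimension zero such that \eqref{reduced} has a nonradial solution $u\in C^\infty(\overline\B)$ for every $m\in\R\setminus\cN$ with $|m|\ge m_0$.
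\end{theorem}

We stress three points. No Diophantine condition is imposed, and the velocity is never varied in the proof. The solutions are smooth across the sonic circle and in the hyperbolic region. Finally, there is no upper bound on $p$, although for $\alpha=1$ the variational problem of \cite{KW} already becomes critical at $p=10$.

For irrational $\sigma$ the eigenvalues of $L_\alpha$ do accumulate, see Lemma~\ref{lem:lattice}. We turn this to our advantage and obtain infinitely many solutions.

\begin{theorem}\label{thm:irr}
Let $\alpha>1$ be such that $\sigma$ is irrational, and let $p\ge4$ be even. Then there exist $m_0\ge0$ and a set $\cN\subset\R$ of Hausdorff dimension zero with the following property. For every $m\in\R\setminus\cN$ with $|m|\ge m_0$, problem \eqref{reduced} has a sequence of nonradial solutions $u_i\in C^\infty(\overline\B)$ such that
\begin{itemize}
\item[(i)] the minimal period of $u_i$ in $\theta$ is $2\pi/n_i$, where $n_i\to\infty$;
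\item[(ii)] $\|u_i\|_{L^2(\B)}\to0$ and $\|\nabla u_i\|_{L^2(\B)}\to\infty$.
\end{itemize}
If $p=4$, one can take $m_0=0$.
\end{theorem}

For rational $\sigma$ we need neither an exceptional set nor a divisibility condition.

\begin{theorem}\label{thm:rat}
Let $\alpha>1$ be such that $\sigma$ is rational, and let $p\ge4$ be even. Then there exists $m_0>0$ such that \eqref{reduced} has a nonradial solution $u\in C^\infty(\overline\B)$ whenever $|m|\ge m_0$.
\end{theorem}

Theorem~\ref{thm:main} is an immediate consequence of these two results. We do not show that $\cN$ is empty for irrational $\sigma$, and our proof uses that the nonlinearity is a polynomial. In particular, it does not cover the exponents $2<p<4$ of \cite{K2}.

Let us describe the proof of Theorem~\ref{thm:irr}. We choose an eigenfunction with a very large angular frequency $n$ and with $\lambda_{n,k}+m$ positive and bounded independently of $n$. We then look for a solution close to a multiple of it, using only angular frequencies $\nu n$ with $\nu$ odd. Three observations make this possible.

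First, for any irrational $\sigma$, the small divisors in this class occur in blocks $N_i\le\nu\le2N_i$ with $N_{i+1}/N_i\gtrsim n$. Very good rational approximations of $\sigma$ increase the number of modes in a block, but they do not close the gaps between blocks.

Second, the nearly resonant eigenfunctions concentrate on the sonic circle, so their interaction can be computed. An increase of $m$ raises every eigenvalue, but it also raises the amplitude of the wave. The second effect is stronger, by a factor tending to $4/3$ for $p=4$ and by a factor of at least $7/6$ in general. Hence all small divisors of the linearized equation move monotonically with $m$.

Third, the gaps make the equations for the blocks triangular up to very small errors. A single contraction argument therefore replaces the Newton iteration.

The splitting into regular and singular modes, the use of separated clusters and the exclusion of parameters by eigenvalue variation are ideas from \cite{CW,Bourgain,BB1,BB2}. Truncating the small divisors and removing the truncation afterwards is also a familiar device in KAM theory. The role of $\sigma$, and of the distance between $\ell$ and $\sigma(k-\frac14)$, was identified in \cite{K1,K2}.

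The rest of the paper is arranged as follows. Section~\ref{sec:prelim} contains the facts on Bessel and Airy functions which we need. In Section~\ref{sec:modes} we study the interaction and the distribution of the nearly resonant modes. In Section~\ref{sec:aux} we reduce \eqref{reduced} to an equation for the singular modes. This equation is solved in Section~\ref{sec:results}, where we prove Theorems~\ref{thm:irr} and~\ref{thm:rat}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha>1$ and an even integer $p\ge4$ are fixed. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\alpha$ and $p$. We write $\|\cdot\|_2$ for the norm of $L^2((0,1),r\,dr)$ and $\langle f,g\rangle=\int_\B fg\,dx$. For $\ell,k\in\N$ we set
\[
R_{\ell,k}(r)\coloneqq\frac{J_\ell(j_{\ell,k}r)}{\|J_\ell(j_{\ell,k}\,\cdot)\|_2},\qquad
\phi_{\ell,k}(r,\theta)\coloneqq\pi^{-1/2}R_{\ell,k}(r)\cos(\ell\theta).
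\]
For each $\ell$, the $R_{\ell,k}$ form an orthonormal basis of $L^2((0,1),r\,dr)$, and $L_\alpha\phi_{\ell,k}=\lambda_{\ell,k}\phi_{\ell,k}$. We regard $L_\alpha$ as the self-adjoint operator in $L^2(\B)$ which is diagonal in the standard Dirichlet eigenbasis of the Laplacian.

\subsection{Zeros of Bessel functions}
For $z\ge1$ let
\[
\Theta(z)\coloneqq\sqrt{z^2-1}-\arccos\frac1z,\qquad\text{so that}\qquad \Theta'(z)=\frac{\sqrt{z^2-1}}{z}.
\]
Thus $\Theta'$ is increasing and $0\le\Theta'<1$. We use the following classical consequences of Olver's uniform expansions, see \cite[Chapter~11, \S10]{Olver} and \cite[\S\S9.7, 9.9, 10.20, 10.21(viii)]{DLMF}.

\begin{lemma}[Olver]\label{lem:olver}
Let $Z>1$. The following statements hold as $\ell\to\infty$, with constants which may depend on $Z$.
\begin{itemize}
\item[(i)] Uniformly in $k\in\N$, we have $\ell\,\Theta(j_{\ell,k}/\ell)=\pi(k-\frac14)+O(k^{-1}+\ell^{-1})$.
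\item[(ii)] For $0<z\le Z$,
\[
|J_\ell(\ell z)|\le C\ell^{-1/2}\bigl(|z-1|+\ell^{-2/3}\bigr)^{-1/4}\exp\bigl(-c\ell(1-z)_+^{3/2}\bigr).
\]
\item[(iii)] For $1<z\le Z$,
\[
J_\ell(\ell z)=\sqrt{\tfrac{2}{\pi\ell}}\,(z^2-1)^{-1/4}\Bigl(\cos\bigl(\ell\Theta(z)-\tfrac\pi4\bigr)+O\bigl(\ell^{-1}(z-1)^{-3/2}\bigr)\Bigr).
\]
\item[(iv)] Locally uniformly in $s\in\R$, we have $J_\ell(\ell+2^{-1/3}\ell^{1/3}s)=(2/\ell)^{1/3}(\Ai(-s)+o(1))$.
\end{itemize}
\end{lemma}

We put
\[
\beta\coloneqq\frac1\sigma=\frac{\Theta(\alpha)}{\pi},\qquad b\coloneqq\frac{2\pi\alpha^2}{\sqrt{\alpha^2-1}},\qquad \delta_{\ell,k}\coloneqq k-\frac14-\beta\ell .
\]

\begin{lemma}\label{lem:eigenvalues}
Let $\ell$ be large and write $j=j_{\ell,k}$, $\lambda=\lambda_{\ell,k}$, $\delta=\delta_{\ell,k}$. Then $|\lambda|\ge j|\delta|-C$. Moreover:
\begin{itemize}
\item[(i)] If $|\delta|\le\beta\ell/2$, then $j/\ell$ lies in a fixed compact subset of $(1,\infty)$, and
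\[
j=\alpha\ell+O(1+|\delta|),\qquad \lambda=b\ell\delta+O(1+\delta^2).
\]
\item[(ii)] If $|\delta|>\beta\ell/2$, then $j\le C|\delta|$.
\end{itemize}
\end{lemma}

\begin{proof}
With $z=j/\ell$, Lemma~\ref{lem:olver}(i) reads
\[
\ell\bigl(\Theta(z)-\Theta(\alpha)\bigr)=\pi\delta+O(k^{-1}+\ell^{-1}).
\]
In case (i) we have $k\asymp\ell$. So the error is $O(\ell^{-1})$ and $z$ stays in a compact subset of $(1,\infty)$. Taylor's formula gives
\[
z-\alpha=\frac{\pi\delta}{\ell\,\Theta'(\alpha)}+O\Bigl(\frac{1+\delta^2}{\ell^2}\Bigr),
\]
and (i) follows from $\lambda=\ell^2(z-\alpha)(z+\alpha)$. Assertion (ii) follows from $\Theta(z)\ge z-C$. Finally, $\Theta'<1$ implies $|j-\alpha\ell|\ge\pi|\delta|-C/\ell$ in case (i) and $|j-\alpha\ell|\ge|\delta|$ in case (ii). Multiplying by $j+\alpha\ell$ gives the lower bound for $|\lambda|$.
\end{proof}

\subsection{Eigenfunctions near the sonic circle}
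In what follows we write
\[
y\coloneqq r-\frac1\alpha,\qquad y_-\coloneqq\max(-y,0),\qquad E(r)\coloneqq\frac{b}{2\pi}(\alpha^2r^2-1)^{-1/2}\quad\text{for $y>0$.}
\]

\begin{lemma}\label{lem:profiles}
Let $\ell$ be large and $R=R_{\ell,k}$. If $|\delta_{\ell,k}|\le\beta\ell/2$, then $\|R\|_\infty\le C\ell^{1/6}$. If $|\delta_{\ell,k}|\le1$, then the following holds as $\ell\to\infty$.
\begin{itemize}
\item[(i)] $|R(r)|\le C(|y|+\ell^{-2/3})^{-1/4}\exp(-c\ell y_-^{3/2})$.
\item[(ii)] For $y\ge\ell^{-2/3}$ we have
\[
R(r)^2=2\gamma E(r)\bigl(\cos^2\psi(r)+O(\ell^{-1}y^{-3/2})\bigr),
\]
where $\gamma=1+o(1)$ is independent of $r$. The phase $\psi$ is convex and satisfies
\[
\psi'(r)=(1+o(1))\,\alpha\ell\,\Theta'(\alpha r)\asymp\ell y^{1/2},\qquad |\psi''(r)|\le C\ell y^{-1/2}.
\]
\item[(iii)] $R(r)^2=2^{-1/3}b\,\ell^{1/3}\bigl(\Ai(-s)^2+o(1)\bigr)$, locally uniformly in $s=2^{1/3}\alpha\ell^{2/3}y$.
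\end{itemize}
\end{lemma}

\begin{proof}
Let $z_*=j_{\ell,k}/\ell$. By Lemma~\ref{lem:olver}(ii),(iii) and the Riemann--Lebesgue lemma,
\[
\|J_\ell(j_{\ell,k}\,\cdot)\|_2^2=\frac1{z_*^2}\int_0^{z_*}J_\ell(\ell z)^2z\,dz=(1+o(1))\frac{\sqrt{z_*^2-1}}{\pi\ell z_*^2},
\]
uniformly for $z_*$ in compact subsets of $(1,\infty)$. Together with Lemma~\ref{lem:olver}(ii), this proves the bound for $\|R\|_\infty$. If $|\delta_{\ell,k}|\le1$, the right hand side equals $(2+o(1))/(b\ell)$, and $z=z_*r$ satisfies $z-1=\alpha y+O(\ell^{-1})$. The three assertions now follow from Lemma~\ref{lem:olver}(ii)--(iv), with $\psi(r)=\ell\Theta(z_*r)-\pi/4$.
\end{proof}

\subsection{An inequality for the Airy function}

\begin{lemma}\label{lem:airy}
If $p\ge6$, then
\[
\frac p2\int_0^\infty\Ai(-s)^{p-2}\frac{ds}{2\pi\sqrt s}\ \ge\ \frac54\int_\R\Ai(s)^p\,ds .
\]
\end{lemma}

\begin{proof}
Let $I_\pm=\int_0^\infty\Ai(\pm s)^p\,ds$. The Airy modulus satisfies $\Ai(-s)^2+\operatorname{Bi}(-s)^2\le(\pi\sqrt s)^{-1}$ for $s>0$, see \cite[\S9.8]{DLMF}. Hence the left hand side is at least $\frac p4I_-\ge\frac32I_-$, and it suffices to show $I_+\le\frac15I_-$.

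We use the values $\Ai(0)=0.3550\ldots$, $\Ai'(0)=-0.2588\ldots$ and $\Ai(-1)=0.5355\ldots$. On $[0,\infty)$ the function $\Ai$ is positive and decreasing, and $(s\Ai^2-\Ai'^2)'=\Ai^2$. Therefore
\[
I_+\le\Ai(0)^{p-2}\Ai'(0)^2\le\tfrac35\Ai(0)^p .
\]
On $[-1,0]$ it is positive and hence concave, so its mean value there is at least $\frac12(\Ai(-1)+\Ai(0))\ge\frac54\Ai(0)$. Jensen's inequality gives $I_-\ge(\frac54)^6\Ai(0)^p\ge3\Ai(0)^p$.
\end{proof}

\section{Estimates for nearly resonant modes}\label{sec:modes}

Let $n$ be a large integer. By a \emph{mode} we mean a pair $\iota=(\nu n,k)$ with $\nu,k\in\N$ and $\nu$ odd. We write $\nu_\iota$, $j_\iota$, $\delta_\iota$, $\lambda_\iota$, $R_\iota$, $\phi_\iota$ for the associated quantities. One mode $(n,k_0)$ with $|\delta_{n,k_0}|\le1$ is singled out. We call it the \emph{leading mode} and denote it by the index $0$.

\subsection{Interaction coefficients}
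We define
\[
Q\coloneqq\int_\B\phi_0^p\,dx,\qquad \kappa_\iota\coloneqq\frac{p-1}{Q}\int_\B\phi_0^{p-2}\phi_\iota^2\,dx .
\]

\begin{lemma}\label{lem:interaction}
For large $n$ and all modes with $|\delta_\iota|\le1$, the following holds.
\begin{itemize}
\item[(i)] $Q\asymp\log n$ if $p=4$, and $Q\asymp n^{(p-4)/6}$ if $p\ge6$.
\item[(ii)] $\int_0^1|R_{\iota_1}\cdots R_{\iota_p}|\,r\,dr\le CQ\prod_{i=3}^p\nu_{\iota_i}^{1/6}$. In particular, $0\le\kappa_\iota\le C$.
\item[(iii)] If $p=4$, then $\kappa_\iota\to\frac43$ as $n\to\infty$, uniformly for $\nu_\iota\ge3$.
\item[(iv)] There exists $\nu_*$, independent of $n$, such that $\kappa_\iota\ge\frac76$ whenever $\nu_\iota\ge\nu_*$.
\end{itemize}
\end{lemma}

\begin{proof}
If $2\nu_\iota>p-2$, the mean of $\cos^{p-2}(n\theta)\cos^2(\nu_\iota n\theta)$ is half the mean of $\cos^{p-2}$. The mean of $\cos^p$ is $\frac{p-1}p$ times the mean of $\cos^{p-2}$. For such modes we thus have
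\begin{equation}\label{kappa-radial}
\kappa_\iota=\frac p2\cdot\frac{\int_0^1R_0^{p-2}R_\iota^2\,r\,dr}{\int_0^1R_0^p\,r\,dr}.
\end{equation}

\emph{The case $p=4$.} Let $\nu_\iota\ge3$. By Lemma~\ref{lem:profiles}(i), the region $y\le n^{-2/3}$ contributes $O(1)$ to both integrals in \eqref{kappa-radial}. For $y\ge n^{-2/3}$ we use Lemma~\ref{lem:profiles}(ii). Since $E^2r\asymp1/y$, the error terms contribute at most $C\int_{n^{-2/3}}^1n^{-1}y^{-5/2}\,dy\le C$.

The functions $\cos^4\psi_0$ and $\cos^2\psi_0\cos^2\psi_\iota$ equal $\frac38$ and $\frac14$, respectively, plus multiples of $\cos\Psi$ with
\[
\Psi\in\{2\psi_0,\ 4\psi_0,\ 2\psi_\iota,\ 2(\psi_\iota\pm\psi_0)\}.
\]
Since $\nu_\iota\ge3$, each of these phases satisfies $\Psi'\ge cny^{1/2}$ and $|\Psi''|\le C\Psi'/y$. One integration by parts shows that the oscillating terms contribute $O(1)$ as well. With $I_n=\int_{y\ge n^{-2/3}}E^2r\,dr\asymp\log n$, we obtain
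\[
\int_0^1R_0^4\,r\,dr=\bigl(\tfrac32+o(1)\bigr)I_n,\qquad \int_0^1R_0^2R_\iota^2\,r\,dr=(1+o(1))I_n .
\]
This proves (i), (iii) and (iv) for $p=4$.

\emph{The case $p\ge6$.} We use the variable $s=2^{1/3}\alpha n^{2/3}y$ and put $D=2^{-1/3}bn^{1/3}$. By Lemma~\ref{lem:profiles}, $R_0^2/D$ converges locally uniformly to $\Ai(-s)^2$ and is bounded by $C(1+|s|)^{-1/2}$. Dominated convergence gives
\[
D^{-p/2}\int R_0^p\,r\,ds\to\frac1\alpha\int_\R\Ai(s)^p\,ds,
\]
and (i) follows.

Now let both $n$ and $\nu_\iota$ tend to infinity. On compact subsets of $\{s>0\}$, the quotient $E/D$ converges uniformly to $(2\pi\sqrt s)^{-1}$, and the error in Lemma~\ref{lem:profiles}(ii) is $O(1/\nu_\iota)$. Moreover, $d\psi_\iota/ds$ is monotone and bounded below by a multiple of $\nu_\iota$. Hence $R_\iota^2/D$ converges weakly to $(2\pi\sqrt s)^{-1}$ on these sets. Since the integrand is nonnegative, \eqref{kappa-radial} and Lemma~\ref{lem:airy} yield $\liminf\kappa_\iota\ge\frac54$. This proves (iv).

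\emph{Proof of \textup{(ii)}.} Lemma~\ref{lem:profiles}(i) implies both $|R_\iota|\le C|y|^{-1/4}$ and $|R_\iota|\le C\nu_\iota^{1/6}(|y|+n^{-2/3})^{-1/4}$. We apply the first bound to $\iota_1,\iota_2$ and the second one to the other modes. By (i),
\[
\int_{-1}^1|y|^{-1/2}\bigl(|y|+n^{-2/3}\bigr)^{-(p-2)/4}\,dy\le CQ,
\]
which gives the claim.
\end{proof}

\subsection{Choice of the leading mode}

\begin{lemma}\label{lem:lattice}
Let $\sigma$ be irrational and $\eta>0$. If $\Lambda\in\R$ and $|\Lambda|$ is sufficiently large, then there are pairs $(n,k)$ with arbitrarily large $n$ such that
\[
|\delta_{n,k}|\le1\qquad\text{and}\qquad|\lambda_{n,k}-\Lambda|\le\eta|\Lambda| .
\]
\end{lemma}

\begin{proof}
Fix an integer $A\ge2/\eta$. There are reduced fractions $a/q$ with arbitrarily large $q$ and $|\beta-a/q|<q^{-2}$. Choose $t\in\Z$ with
\[
\Bigl|\frac tq-\frac14-\frac{\Lambda}{bAq}\Bigr|\le\frac1q .
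\]
Since $a$ and $q$ are coprime, there are integers $n,k$ with $Aq\le n<(A+1)q$ and $kq-an=t$. Then $\delta\coloneqq k-\frac14-\beta n=\frac tq-\frac14+n(\frac aq-\beta)$ satisfies $|\delta-\frac{\Lambda}{bAq}|\le\frac{A+2}q$. Consequently,
\[
|bn\delta-\Lambda|\le\frac{|\Lambda|}{A}+b(A+2)^2 .
\]
For large $q$ we have $k\ge1$ and $|\delta|\le1$, so Lemma~\ref{lem:eigenvalues}(i) completes the proof.
\end{proof}

From now on, $\eps>0$ is a small number which will be fixed depending only on $\alpha$ and $p$. The constants $c,C$ do not depend on $\eps$. We always write
\[
\mu\coloneqq\lambda_0+m,
\]
and we treat three cases in parallel.

\begin{itemize}
\item[(A)] $\sigma$ is irrational, $m_*\in\R$ has large modulus, and $\rho\coloneqq\eps^4|m_*|\ge1$. The leading mode satisfies $|\lambda_0+m_*-5\rho|\le\rho$.
\item[(B)] $\sigma$ is irrational, $p=4$, $m_*\coloneqq0$, and $\rho$ is large. The leading mode satisfies $|\lambda_0-100\rho|\le\rho$.
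\item[(C)] $\sigma$ is rational, $m\in\R$ is fixed and has large modulus, and $\rho\coloneqq1$. The leading mode is chosen below.
\end{itemize}

In cases (A) and (B), Lemma~\ref{lem:lattice} provides such leading modes with arbitrarily large $n$. The phrase ``$n$ large'' then refers to a threshold which may depend on $\eps$, $m_*$ and $\rho$. We let $m$ vary in the complex disk
\[
\cM\coloneqq\{m\in\C:|m-m_*|<2\rho\},
\]
on which $2\rho\le\operatorname{Re}\mu\le|\mu|\le103\rho$. Since $bn\delta_0=\lambda_0+O(1)$, we have $\delta_0\ne0$ and
\begin{equation}\label{H}
H\coloneqq\frac1{8|\delta_0|}\ge\frac{cn}{|\lambda_0|}\to\infty\qquad\text{as $n\to\infty$.}
\end{equation}
We introduce the sets of \emph{nearly resonant} and of \emph{singular} modes,
\[
\cR\coloneqq\Bigl\{\iota:\nu_\iota|\delta_\iota|\le\frac18\Bigr\},\qquad
\cS\coloneqq\Bigl\{\iota\in\cR\setminus\{0\}:\frac12\le\frac{\nu_\iota\delta_\iota}{\delta_0}\le2\Bigr\},
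\]
and we put $\cR_1\coloneqq\cR\setminus(\cS\cup\{0\})$. For each $\nu$ there is at most one mode in $\cR$. These sets do not depend on $m\in\cM$.

In case (C), write $\beta=a/q$ in lowest terms. The numbers $\delta_{\ell,k}$ lie in $-\frac14+\frac1q\Z$. Among the nonzero elements of this set whose sign is opposite to that of $m$, let $\delta_0$ be the one closest to zero. Then $|\delta_0|\le1$. The large $n$ for which $\delta_{n,k}=\delta_0$ for some $k$ fill a residue class modulo $q$, and for these $\lambda_{n,k}=bn\delta_0+O(1)$. We may therefore choose the leading mode such that
\[
\delta_{n,k_0}=\delta_0,\qquad 1\le\mu\le C,\qquad n\asymp|m| .
\]
Here ``$n$ large'' means that $|m|$ is large. We put $\cM=\{m\}$, $\cR=\{0\}$ and $\cS=\cR_1=\emptyset$.

\begin{lemma}\label{lem:regular}
For large $n$ and $m\in\cM$, the following holds.
\begin{itemize}
\item[(i)] If $\iota\notin\cR$, then $|\lambda_\iota+m|\ge c(n+j_\iota|\delta_\iota|)$.
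\item[(ii)] If $\iota\in\cR_1$, then
\[
\frac{|\mu|}{|\lambda_\iota+m-\mu\kappa_\iota|}\le
\begin{cases}C\eps^4&\text{in case \textup{(A)},}\\ C&\text{in case \textup{(B)}.}\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) In cases (A) and (B) we have $j_\iota|\delta_\iota|\ge\nu_\iota n|\delta_\iota|>n/8$, while $m$ stays bounded as $n\to\infty$. So the claim follows from $|\lambda_\iota|\ge j_\iota|\delta_\iota|-C$.

In case (C) we have $|m|\le Cn$, so the same bound settles all modes with $|\delta_\iota|\ge C_1$ for a suitable constant $C_1$. For the other modes, $j_\iota\le C\nu_\iota n$ and
\[
\lambda_\iota+m=bn(\nu_\iota\delta_\iota-\delta_0)+O(1).
\]
By the minimality of $|\delta_0|$, the equality $\nu_\iota\delta_\iota=\delta_0$ holds only for the leading mode. Thus $\nu_\iota\delta_\iota-\delta_0$ is a nonzero multiple of $\frac1{4q}$, and its modulus is at least $c(1+\nu_\iota|\delta_\iota|)$. This gives the claim.

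(ii) With $\chi=\nu_\iota\delta_\iota/\delta_0\notin[\frac12,2]$, Lemma~\ref{lem:eigenvalues}(i) gives
\[
\lambda_\iota+m-\mu\kappa_\iota=bn\delta_0(\chi-1)+\mu(1-\kappa_\iota)+O(1).
\]
In case (A), the modulus of this expression is at least $\frac12|m_*|-C\rho\ge\frac14\eps^{-4}\rho$. In case (B), we have $98\rho\le bn\delta_0\le102\rho$. Since $\nu_\iota\ge3$, Lemma~\ref{lem:interaction}(iii) gives $|\mu(1-\kappa_\iota)+\frac{100}3\rho|\le2\rho$. Hence the modulus is at least $50\rho$, both for $\chi>2$ and for $\chi<\frac12$.
\end{proof}

\subsection{Distribution of the singular modes}
The next lemma is the reason why no Diophantine condition is needed.

\begin{lemma}\label{lem:blocks}
In cases \textup{(A)} and \textup{(B)}, the following holds for large $n$.
\begin{itemize}
\item[(i)] There is a finite or infinite sequence $1=N_0<N_1<\dots$ with $N_{i}\ge HN_{i-1}$ such that $\cS$ is the union of the blocks
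\[
\cS_i\coloneqq\{\iota\in\cS:N_i\le\nu_\iota\le2N_i\},\qquad i\ge1.
\]
Each block $\cS_i$ has at most $N_i$ elements.
\item[(ii)] If $\iota\in\cS$ and $\iota'\in\cR\setminus\{\iota\}$, then $|\nu_\iota-\nu_{\iota'}|>p$.
\item[(iii)] There are no modes $\iota,\iota'\in\cR$ with $\nu_{\iota'}-\nu_\iota=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\iota=(\nu n,k)$ and $\iota'=(\nu'n,k')$, and write $\delta=\delta_\iota$, $\delta'=\delta_{\iota'}$.

(i) Suppose that $\iota,\iota'\in\cS\cup\{0\}$ and $\nu<\nu'$. In
\[
\nu'\delta-\nu\delta'=\nu'\bigl(k-\tfrac14\bigr)-\nu\bigl(k'-\tfrac14\bigr)\in\tfrac14\Z
\]
the number $\beta$ has cancelled. If this expression vanishes, then $(\nu'/\nu)^2=\nu'\delta'/(\nu\delta)\le4$. Otherwise, since $\delta$ and $\delta'$ have the same sign,
\[
\frac14\le\max(\nu'|\delta|,\nu|\delta'|)\le2|\delta_0|\frac{\nu'}{\nu}.
\]
So either $\nu'\le2\nu$ or $\nu'\ge H\nu$. It now suffices to let $N_i$ be the smallest value $\nu_\iota>2N_{i-1}$ with $\iota\in\cS$, as long as there is one. No element of $\cS$ has $\nu_\iota\le2N_0$, because $\nu_\iota$ is odd and $\iota\neq0$.

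(ii),(iii) From $\beta n=k_0-\frac14-\delta_0$ we obtain
\begin{equation}\label{shift}
\delta'-\delta\in\Z+\frac{\nu'-\nu}{4}+(\nu'-\nu)\delta_0 .
\end{equation}
If $0<|\nu'-\nu|\le p$, then $\nu'-\nu$ is even and \eqref{shift} gives $|\delta'-\delta|\ge2|\delta_0|$. On the other hand, $\iota\in\cS$ implies $\nu\ge H$, so for $\iota'\in\cR$
\[
|\delta|+|\delta'|\le\frac{2|\delta_0|}{H}+\frac1{8(H-p)}=|\delta_0|\Bigl(\frac2H+\frac{H}{H-p}\Bigr)<2|\delta_0| .
\]
This contradiction proves (ii). If $\nu'-\nu=2$, then \eqref{shift} gives $|\delta'-\delta|\ge\frac12-2|\delta_0|>\frac14$, which is impossible for two modes in $\cR$.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

For real $m\in\cM$ we have $\mu>0$, and the substitution
\begin{equation}\label{scaling}
u=\Bigl(\frac{\mu}{Q}\Bigr)^{\frac1{p-2}}h
\end{equation}
transforms the equation in \eqref{reduced} into
\begin{equation}\label{scaled}
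(L_\alpha+m)h=\mu T(h),\qquad T(h)\coloneqq\frac{h^{p-1}}{Q}.
\end{equation}
We study \eqref{scaled} for all $m\in\cM$ and look for solutions close to $\phi_0$.

\subsection{Function spaces}
For $0\le\tau\le1$ and odd $\nu\in\Z$, let
\[
\omega_\tau(\nu)\coloneqq\exp\max\bigl(|\nu|^{1/2},\tau|\nu|\bigr).
\]
The exponent is subadditive and increasing in $|\nu|$. We consider complex-valued functions
\[
h=\sum_{\nu\in2\Z+1}h^{(\nu)}(r)e^{i\nu n\theta}\qquad\text{with $h^{(-\nu)}=h^{(\nu)}$,}
\]
and the Banach spaces $Y_\tau$ and $X_\tau$ defined by the norms
\[
\|h\|_{Y_\tau}\coloneqq\sum_\nu|\nu|^{1/6}\omega_\tau(\nu)\|h^{(\nu)}\|_2,\qquad
\|h\|_{X_\tau}\coloneqq\|h\|_{Y_\tau}+n^{-1/6}\sum_\nu\omega_\tau(\nu)\|h^{(\nu)}\|_\infty .
\]
All estimates in this section are uniform in $\tau$, and we often omit this index.

Let $P$, $P_1$ and $\Pi$ be the $L^2$-orthogonal projections associated with the modes in $\cR$, $\cR_1$ and $\cS$, and let $P^\perp=\mathrm{id}-P$. By Lemma~\ref{lem:profiles}, $\|R_\iota\|_\infty\le C(\nu_\iota n)^{1/6}$ for $\iota\in\cR$. Hence $P$, $P_1$ and $\Pi$ map $Y$ to $X$ with norm at most $C$, and
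\begin{equation}\label{coefficients}
\Bigl\|\sum_{\iota\in\cR}x_\iota\phi_\iota\Bigr\|_X\asymp\sum_{\iota\in\cR}\nu_\iota^{1/6}\omega_\tau(\nu_\iota)|x_\iota| .
\end{equation}
In particular, $\|\phi_0\|_X\le C$.

\begin{lemma}\label{lem:spaces}
For large $n$ and $m\in\cM$, we have
\begin{itemize}
\item[(i)] $\|(L_\alpha+m)^{-1}P^\perp f\|_X\le Cn^{-1}\|f\|_Y$ for $f\in Y$;
\item[(ii)] $Q^{-1}\|f_1\cdots f_{p-1}\|_Y\le Cn^{1/3}\prod_i\|f_i\|_X$ for $f_i\in X$;
\item[(iii)] $Q^{-1}\|P(f_1\cdots f_{p-1})\|_X\le C\prod_i\|f_i\|_X$ for $f_i\in PX$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We fix $\ell=\nu n$ and expand $f^{(\nu)}=\sum_kc_kR_{\ell,k}$. The corresponding coefficient of $(L_\alpha+m)^{-1}P^\perp f$ is
\[
g=\sum_{k:\,(\ell,k)\notin\cR}\frac{c_k}{\lambda_{\ell,k}+m}R_{\ell,k}.
\]
Lemma~\ref{lem:regular}(i) gives $\|g\|_2\le Cn^{-1}\|f^{(\nu)}\|_2$. We split $g=g_1+g_2$, where $g_1$ contains the terms with $|\delta_{\ell,k}|\le\beta\ell/2$. Consecutive values of $\delta_{\ell,k}$ differ by $1$, so
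\[
\|g_1\|_\infty\le C\ell^{1/6}\Bigl(\sum_k(n+\ell|\delta_{\ell,k}|)^{-2}\Bigr)^{1/2}\|f^{(\nu)}\|_2\le C\ell^{1/6}n^{-1}\|f^{(\nu)}\|_2 .
\]
For the terms in $g_2$, Lemma~\ref{lem:eigenvalues}(ii) gives $|\lambda_{\ell,k}+m|\ge cj_{\ell,k}^2$. Since $g_2(1)=0$ and $j_{\ell,k}\ge\ell$,
\[
\|g_2\|_\infty^2\le2\int_0^1|g_2||g_2'|\,dr\le\frac1\ell\int_0^1\Bigl(|g_2'|^2+\frac{\ell^2}{r^2}|g_2|^2\Bigr)r\,dr\le\frac{C}{\ell^3}\|f^{(\nu)}\|_2^2 .
\]
As $n^{-1/6}\ell^{1/6}=\nu^{1/6}$, summation over $\nu$ proves (i).

(ii) If $\nu=\nu_1+\dots+\nu_{p-1}$ with all $\nu_i$ odd, then $\nu$ is odd and
\begin{equation}\label{weight}
|\nu|^{1/6}\omega_\tau(\nu)\le C\max_i|\nu_i|^{1/6}\prod_i\omega_\tau(\nu_i).
\end{equation}
In each term of the convolution, we estimate a factor with maximal $|\nu_i|$ in $L^2$ and the others in $L^\infty$. This gives $\|f_1\cdots f_{p-1}\|_Y\le Cn^{(p-2)/6}\prod_i\|f_i\|_X$. By Lemma~\ref{lem:interaction}(i), $n^{(p-2)/6}\le Cn^{1/3}Q$.

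(iii) We expand all factors in the modes of $\cR$ and apply Lemma~\ref{lem:interaction}(ii). As $\iota_1$ we take the output mode, and as $\iota_2$ an input mode with maximal $|\nu_i|$. The claim then follows from \eqref{coefficients} and \eqref{weight}.
\end{proof}

Let $K$ be the operator on $PX$ with $K\phi_\iota=\kappa_\iota\phi_\iota$. Multiplication by $\phi_0^{p-2}$ shifts $\nu$ by even amounts of modulus at most $p-2$. Therefore Lemma~\ref{lem:blocks}(i),(ii) imply
\begin{equation}\label{select1}
\Pi T(\phi_0)=0,\qquad \Pi T'(\phi_0)x=K\Pi x\quad\text{for $x\in PX$.}
\end{equation}
In case (B), Lemma~\ref{lem:blocks}(iii) gives the stronger identities
\begin{equation}\label{select2}
PT(\phi_0)=\phi_0,\qquad PT'(\phi_0)x=Kx\quad\text{for $x\in PX$.}
\end{equation}

\subsection{Reduction to the singular modes}

\begin{proposition}\label{prop:reduction}
Let $\eps$ be small and $n$ large. For $m\in\cM$ and $w\in\Pi X_\tau$ with $\|w\|_{X_\tau}<\eps^3$, there are $h=h(m,w)\in X_\tau$ in the domain of $L_\alpha$ and $B=B(m,w)\in\Pi X_\tau$ such that $\Pi h=w$ and
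\begin{equation}\label{reduction}
(L_\alpha+m)h-\mu T(h)=(L_\alpha+m-\mu K)w-\mu B .
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(i)] $\|h-\phi_0\|_{X_\tau}\le C\eps^3$ and $\|B\|_{X_\tau}\le C\eps^6$.
\item[(ii)] $h$ and $B$ are real for real $m$ and $w$, and they do not depend on $\tau$. In cases \textup{(A)} and \textup{(B)}, they are holomorphic in $(m,w)$.
\item[(iii)] For real $m$ and $w$, the derivative $D_wB(m,w)$ is symmetric with respect to $\langle\cdot,\cdot\rangle$.
\end{itemize}
\end{proposition}

\begin{proof}
We write
\[
h=(1+t)\phi_0+h_1+w+h_2\qquad\text{with }(t,h_1,h_2)\in\C\times P_1X\times P^\perp X .
\]
The components of \eqref{scaled} which do not belong to $\cS$ are equivalent to the fixed point problem
\begin{align}
t&=\frac{1}{2-p}\bigl(\langle T(h),\phi_0\rangle-1-(p-1)t\bigr),\label{fp1}\\
h_1&=\mu(L_\alpha+m-\mu K)^{-1}P_1\bigl(T(h)-Kh_1\bigr),\label{fp2}\\
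h_2&=\mu(L_\alpha+m)^{-1}P^\perp T(h).\label{fp3}
\end{align}
We consider it on the open unit ball of the norm
\[
\max\bigl(\eps^{-2}|t|,\ \eps^{-3}\|h_1\|_X,\ n^{1/2}\|h_2\|_X\bigr).
\]
Let $x=t\phi_0+h_1+w$, so that $\|x\|_X\le C\eps^2$. Lemma~\ref{lem:spaces}(ii) gives
\[
\|T(h)\|_Y\le Cn^{1/3},\qquad\|T(h)-T(\phi_0+x)\|_Y\le Cn^{-1/6}.
\]
We may assume $n^{-1/6}\le\eps^6$. Expanding $T(\phi_0+x)$ and using Lemma~\ref{lem:spaces}(iii), we obtain
\begin{equation}\label{taylor}
\bigl\|PT(h)-PT(\phi_0)-PT'(\phi_0)x\bigr\|_X\le C\bigl(\|x\|_X^2+\eps^6\bigr),
\end{equation}
where $\|PT(\phi_0)\|_X\le C$ and $PT'(\phi_0)$ has norm at most $C$ on $PX$.

We now estimate the three right hand sides. Since $\langle T(\phi_0),\phi_0\rangle=1$ and $\langle T'(\phi_0)\phi_0,\phi_0\rangle=p-1$, the one in \eqref{fp1} is bounded by $C\eps^3$. The one in \eqref{fp2} is bounded by $C\eps^4$. In case (A) this follows from Lemma~\ref{lem:regular}(ii) and $\|PT(h)\|_X\le C$. In case (B) it follows from Lemma~\ref{lem:regular}(ii), \eqref{select2} and \eqref{taylor}. In case (C) this equation is absent. Finally, by Lemma~\ref{lem:spaces}(i), the right hand side of \eqref{fp3} is bounded by $C\rho n^{-2/3}$.

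For small $\eps$ and large $n$, the system thus defines a holomorphic map from the unit ball into the closed ball of radius $\frac14$. By Cauchy's estimate, it is a contraction on the latter ball. So it has exactly one fixed point in the unit ball, and this fixed point is the uniform limit of the iterates starting at zero. Hence it is real for real data, and it depends holomorphically on $(m,w)$ in cases (A) and (B). Since $\|\cdot\|_{X_0}\le\|\cdot\|_{X_\tau}$, uniqueness also shows that it does not depend on $\tau$. The eigenvalues $\lambda_\iota$ with $\iota\in\cR$ are bounded by $Cn$, so \eqref{fp3} implies that $h$ lies in the domain of $L_\alpha$.

We set $B\coloneqq\Pi T(h)-Kw$. Then \eqref{reduction} and (ii) hold. At the fixed point we have $|t|\le C\eps^3$ and hence $\|x\|_X\le C\eps^3$. Now (i) follows from \eqref{select1} and \eqref{taylor}.

To prove (iii), let $\xi,\xi'\in\Pi X$, and let $\dot h,\dot h'$ be the derivatives of $h$ in these directions. They lie in the domain of $L_\alpha$, as one sees by differentiating \eqref{fp3}. Moreover, $\Pi\dot h'=\xi'$. We differentiate \eqref{reduction} in the direction $\xi$ and pair the result with $\dot h'$. This gives
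\[
\bigl\langle(L_\alpha+m-\mu K)\xi-\mu D_wB\,\xi,\ \xi'\bigr\rangle=\bigl\langle(L_\alpha+m-\mu T'(h))\dot h,\ \dot h'\bigr\rangle .
\]
The right hand side is symmetric in $\xi$ and $\xi'$, because $T'(h)$ is multiplication by a bounded function. Since $L_\alpha+m-\mu K$ is diagonal, (iii) follows.
\end{proof}

\section{Results for Rotating Waves}\label{sec:results}

\subsection{The equation for the singular modes}
In cases (A) and (B) it remains to solve
\begin{equation}\label{singular}
(L_\alpha+m-\mu K)w=\mu B(m,w).
\end{equation}
Let $I\coloneqq[m_*-\rho,m_*+\rho]$. From now on, $X$ stands for $X_0$.

\begin{proposition}\label{prop:singular}
Let $\eps$ be small and $n$ large. In cases \textup{(A)} and \textup{(B)}, there is a set $\cE_n\subset I$ such that \eqref{singular} has a real solution $w\in\Pi X$ with $\|w\|_X<\eps^3$ for every $m\in I\setminus\cE_n$. The set $\cE_n$ is a union over $i\ge1$ of at most $N_i$ intervals of length at most $14e^{-\sqrt{N_i}}$.
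\end{proposition}

\begin{proof}
If $\cS$ is empty, there is nothing to prove. Otherwise let $\Pi_i$ be the projection associated with the block $\cS_i$, and put
\[
w_i=\Pi_iw,\qquad w_{<i}=\sum_{l<i}w_l,\qquad \gamma_i=e^{-\sqrt{N_i}}.
\]
We write $|\cdot|$ for the norm of $L^2(\B)$. Recall that $N_i\ge H^i$, and that $H$ is as large as we wish by \eqref{H}. By \eqref{coefficients},
\begin{equation}\label{blocknorm}
c|w_i|\le\|w_i\|_X\le CN_ie^{\sqrt{2N_i}}|w_i|\le\gamma_i^{-2}|w_i| .
\end{equation}
Let $W$ be the Banach space defined by the norm $\|w\|_W\coloneqq\sup_i\gamma_i^{-10}|w_i|$, and let
\[
\Omega\coloneqq\cM\times\{w\in W:\|w\|_W<2\}.
\]
On $\Omega$ we have $\|w_i\|_X\le2\gamma_i^8$ and hence $\|w\|_X\le\eps^3/2$.

\emph{Step 1: The system is almost triangular.} On $\Omega$ we define the holomorphic maps
\begin{align*}
Z_i(m,w)&\coloneqq\mu\,\Pi_i\,D_wB(m,w_{<i})\big|_{\Pi_iX},\\
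M_i(m,w)&\coloneqq(L_\alpha+m-\mu K)\big|_{\Pi_iX}-Z_i(m,w),\\
F_i(m,w)&\coloneqq\mu\,\Pi_iB(m,w)-Z_i(m,w)w_i .
\end{align*}
Then \eqref{singular} is equivalent to
\begin{equation}\label{blocksystem}
M_i(m,w)\,w_i=F_i(m,w)\qquad\text{for all $i\ge1$.}
\end{equation}
Proposition~\ref{prop:reduction}(i) and Cauchy's estimates give $\|D_wB\|\le C\eps^3$ and $\|D_w^2B\|\le C$ for $\|w\|_X\le\eps^3/2$, in the operator norms of $X$. Hence
\begin{equation}\label{Zbound}
\|Z_i\|_{X\to X}\le C\rho\eps^3,
\end{equation}
and Taylor's formula yields
\[
|F_i(m,w)|\le C\rho\Bigl(|\Pi_iB(m,w_{<i})|+\|w_i\|_X^2+\sum_{l>i}\|w_l\|_X\Bigr).
\]
The last two terms in the bracket are bounded by $C\gamma_i^{16}$. For the first one we use the gap between the blocks. Let $\tau=(2N_{i-1})^{-1/2}$. Then $\omega_\tau(\nu)=\omega_0(\nu)$ for $|\nu|\le2N_{i-1}$, so $\|w_{<i}\|_{X_\tau}=\|w_{<i}\|_{X_0}<\eps^3$. Applying Proposition~\ref{prop:reduction} in $X_\tau$, we find
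\[
|\Pi_iB(m,w_{<i})|\le Ce^{-\tau N_i}\le Ce^{-\sqrt{H/2}\,\sqrt{N_i}}\le C\gamma_i^{16}.
\]
For large $n$ we conclude that
\begin{equation}\label{Fbound}
|F_i|\le\gamma_i^{15}\qquad\text{on $\Omega$.}
\end{equation}

\emph{Step 2: Lipschitz estimates.} Let $W_1$ be the set of real $w$ with $\|w\|_W\le1$. Consider two points $(m,w)$, $(m',w')$ in $I\times W_1$, and let
\[
d\coloneqq\max\bigl(\rho^{-1}|m-m'|,\ \|w-w'\|_W\bigr).
\]
Primes will indicate evaluation at the second point. The set $\Omega$ is a ball of radius $2$ for this distance, and $I\times W_1$ lies in the concentric closed ball of radius $1$. By \eqref{Zbound}, \eqref{Fbound} and Cauchy's estimate,
\[
|F_i-F_i'|\le\gamma_i^{15}d,\qquad\|Z_i-Z_i'\|_{X\to X}\le C\rho\eps^3d .
\]
By Proposition~\ref{prop:reduction}(iii), the matrix $Z_i-Z_i'$ is real and symmetric. Its $L^2$-operator norm $\|\cdot\|$ therefore equals its spectral radius, which is bounded by any other operator norm. Thus
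\begin{equation}\label{Zlip}
\|Z_i-Z_i'\|\le C\rho\eps^3d,\qquad\|M_i-M_i'\|\le C\rho d .
\end{equation}

\emph{Step 3: A truncated system.} Let $g_i(s)\coloneqq s/\max(s^2,\gamma_i^2)$ for $s\in\R$. This function is bounded by $\gamma_i^{-1}$, has Lipschitz constant $\gamma_i^{-2}$, and equals $1/s$ for $|s|\ge\gamma_i$. If $e$ and $e'$ are eigenvectors of $M_i$ and $M_i'$ with eigenvalues $s$ and $s'$, then
\[
\bigl|\langle(g_i(M_i)-g_i(M_i'))e,e'\rangle\bigr|=|g_i(s)-g_i(s')|\,|\langle e,e'\rangle|\le\gamma_i^{-2}\bigl|\langle(M_i-M_i')e,e'\rangle\bigr| .
\]
Summing over orthonormal eigenbases gives a Lipschitz bound in the Hilbert--Schmidt norm. Since the block has dimension at most $N_i$, it follows that
\[
\|g_i(M_i)-g_i(M_i')\|\le\sqrt{N_i}\,\gamma_i^{-2}\|M_i-M_i'\| .
\]
We define $\Gamma$ on $I\times W_1$ by
\[
\Gamma_i(m,w)\coloneqq g_i\bigl(M_i(m,w)\bigr)F_i(m,w).
\]
Then $|\Gamma_i|\le\gamma_i^{14}$, and for large $n$
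\[
|\Gamma_i-\Gamma_i'|\le\bigl(\gamma_i^{14}+C\rho\sqrt{N_i}\,\gamma_i^{13}\bigr)d\le\tfrac12\gamma_i^{10}d .
\]
So for each $m\in I$ the map $\Gamma(m,\cdot)$ is a contraction of $W_1$. Its fixed point $w(m)$ satisfies
\begin{equation}\label{wlip}
\|w(m)-w(m')\|_W\le\rho^{-1}|m-m'| .
\end{equation}

\emph{Step 4: Variation of the eigenvalues.} Write $M_i(m)\coloneqq M_i(m,w(m))$. By Lemma~\ref{lem:interaction}(iv), we have $\kappa_\iota\ge\frac76$ for all $\iota\in\cS$. Let $m>m'$. Using $\mu=\lambda_0+m$, \eqref{Zlip} and \eqref{wlip}, we obtain
\[
M_i(m)-M_i(m')=(m-m')(1-K)-(Z_i-Z_i')\le\Bigl(-\frac16+C\eps^3\Bigr)(m-m')\le-\frac{m-m'}{7}
\]
in the sense of quadratic forms, provided that $\eps$ is small. By the min-max principle, each of the ordered eigenvalues of $M_i(m)$ decreases at a rate of at least $\frac17$. It therefore lies in $(-\gamma_i,\gamma_i)$ only for $m$ in an interval of length at most $14\gamma_i$. Let $\cE_n$ be the union of these intervals over all eigenvalues and all $i$. For $m\in I\setminus\cE_n$ we have $g_i(M_i(m))=M_i(m)^{-1}$ for every $i$, so $w(m)$ solves \eqref{blocksystem}.
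\end{proof}

\subsection{Existence and regularity of rotating waves}
We now fix $\eps$ so small that the preceding results apply and that the function $h$ in Proposition~\ref{prop:reduction} satisfies $\|h-\phi_0\|_{L^2(\B)}\le\frac12$.

\begin{lemma}\label{lem:regularity}
Let $m\in\cM$ be real, and let $h\in X$ be a real solution of \eqref{scaled} in the domain of $L_\alpha$ with $\|h-\phi_0\|_{L^2(\B)}\le\frac12$. Then the function $u$ given by \eqref{scaling} belongs to $C^\infty(\overline\B)$ and solves \eqref{reduced}. Its minimal period in $\theta$ is $2\pi/n$, and
\begin{equation}\label{size}
\|u\|_{L^2(\B)}\asymp\Bigl(\frac\rho Q\Bigr)^{\frac1{p-2}},\qquad\|\nabla u\|_{L^2(\B)}\ge n\|u\|_{L^2(\B)} .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $X$, all derivatives $\del_\theta^lh$ are bounded. Comparing coefficients in \eqref{scaled} shows that
\[
h=(-\Delta)^{-1}f,\qquad f\coloneqq\mu T(h)-mh-\alpha^2\del_\theta^2h,
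\]
where $(-\Delta)^{-1}$ is the inverse of the Dirichlet Laplacian. This operator commutes with $\del_\theta$. Suppose that $\del_\theta^lh\in H^s(\B)$ for all $l$ and some $s\in\N_0$. Since $H^s\cap L^\infty$ is an algebra, all $\del_\theta^lf$ lie in $H^s(\B)$. By elliptic regularity, all $\del_\theta^lh$ then lie in $H^{s+2}(\B)\cap H_0^1(\B)$. Induction gives $h\in C^\infty(\overline\B)$ with $h=0$ on $\del\B$. As $p$ is even, $u$ solves \eqref{reduced}.

All angular frequencies of $u$ are odd multiples of $n$, and $\langle h,\phi_0\rangle\ge\frac12$. This proves the assertion about the period, as well as $\|\nabla u\|_{L^2}\ge\|\del_\theta u\|_{L^2}\ge n\|u\|_{L^2}$. The first relation in \eqref{size} follows from $\mu\asymp\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
We are in case (C), where $\Pi=0$. If $|m|$ is large, then so is $n$, and Proposition~\ref{prop:reduction} yields a real solution of \eqref{scaled}. Lemma~\ref{lem:regularity} completes the proof.
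\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Fix $m_*$ and $\rho$ as in case (A) or (B). By Lemma~\ref{lem:lattice}, there is an infinite set $\mathcal J$ of large integers $n$, each of which comes with an admissible leading mode. We define
\[
\cN_I\coloneqq\bigcap_{l\in\N}\ \bigcup_{n\in\mathcal J,\ n\ge l}\cE_n .
\]
Let $s>0$. Since $N_i\ge H^i$, the $s$-th powers of the lengths of the intervals which form $\cE_n$ add up to at most
\[
\sum_{i\ge1}N_i\bigl(14e^{-\sqrt{N_i}}\bigr)^s\le C_s\sum_{i\ge1}N_i^{-2}\le2C_sH^{-2}.
\]
By \eqref{H}, the right hand side is summable over $n\in\mathcal J$. Hence $\cN_I$ has $s$-dimensional Hausdorff measure zero. As $s>0$ is arbitrary, $\cN_I$ has Hausdorff dimension zero.

If $m\in I\setminus\cN_I$, then $m\notin\cE_n$ for all large $n\in\mathcal J$. For each such $n$, Propositions~\ref{prop:reduction} and~\ref{prop:singular} give a real solution of \eqref{scaled}. Lemma~\ref{lem:regularity} turns it into a solution $u\in C^\infty(\overline\B)$ of \eqref{reduced} with minimal period $2\pi/n$. By Lemma~\ref{lem:interaction}(i) we have $Q\to\infty$ and $Q^{1/(p-2)}\le Cn^{1/6}$. So \eqref{size} shows that $\|u\|_{L^2}\to0$ and $\|\nabla u\|_{L^2}\to\infty$ as $n\to\infty$.

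For a suitable $m_0$, countably many intervals $I$ from case (A) cover $\{|m|\ge m_0\}$. If $p=4$, countably many intervals from case (B) cover $\R$. In either situation we let $\cN$ be the union of the corresponding sets $\cN_I$, which again has Hausdorff dimension zero.
\end{proof}

\begin{remark}
Two questions remain open. The first is whether $\cN$ can be taken empty for irrational $\sigma$. For $m\in\cE_n$, one of the matrices $M_i$ is almost singular, and the corresponding equation in \eqref{blocksystem} would have to be solved with the help of its nonlinear terms. The second is whether Theorem~\ref{thm:main} holds for all real $p>2$. Lemma~\ref{lem:blocks} does not depend on the form of the nonlinearity, but the estimate \eqref{Fbound} relies on its analyticity.
\end{remark}

\end{document}
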